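\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[MF Groups with Even Cohomology are Not Stable]{MF Groups with Nonzero Even Rational Cohomology are Not Matricially Stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glebe proved that a finitely generated group is not matricially stable if it has a non-torsion 2-cohomology class whose central extension has enough finite quotients. Dadarlat proved that rational cohomology in a positive even degree rules out matricial stability for MF groups with a $\gamma$-element. We remove both auxiliary hypotheses: no countable MF group, and in particular no countable residually finite group, with nonzero rational cohomology in a positive even degree is matricially stable. The MF assumption cannot be omitted. The new ingredient is a formula that gives, for every non-exact MF group, an asymptotic representation far from all compressions of unitary representations. Thus a matricially stable MF group is automatically exact.
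\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, groups are countable and discrete, and operators carry the operator norm. Maps $\rho_n:\Gamma\to U(k_n)$ form an \emph{asymptotic representation} if $\|\rho_n(g)\rho_n(h)-\rho_n(gh)\|\to0$ for all $g,h\in\Gamma$. It is \emph{perturbable} if there are homomorphisms $\tau_n:\Gamma\to U(k_n)$ with $\|\rho_n(g)-\tau_n(g)\|\to0$ for every $g$. It is \emph{stably perturbable} if $\rho_n\oplus\tau_n'$ is perturbable for some finite dimensional unitary representations $\tau_n'$. Following \cite{ESS}, a group whose asymptotic representations are all perturbable is called \emph{matricially stable}. A group is \emph{MF} if for each $g\ne e$ there is an asymptotic representation with $\|\rho_n(g)-1\|\not\to0$ \cite{CDE}. Residually finite groups are MF, and every group $\Gamma$ has a largest MF quotient $\Gamma_{\MF}$.

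The link between cohomology and stability goes back to the examples of Voiculescu \cite{Voi} for $\Z^2$ and of Kazhdan \cite{Kaz} for surface groups. Glebe \cite[Theorem 1.1]{Gle} proved that $\Gamma$ is not matricially stable if some $x\in H^2(\Gamma;\Z)$ pairs nontrivially with $H_2(\Gamma;\Z)$ and is of \emph{finite type}. The latter means that in the central extension $\Z\to\tilde\Gamma\to\Gamma$ defined by $x$, each nonzero element of $\Z$ survives in a finite quotient of $\tilde\Gamma$. Dadarlat and Glebe \cite[Theorem 6.4]{DG} replaced these finite quotients by MF quotients of a sequence of twisted group $C^*$-algebras. For all even degrees, Dadarlat \cite[Theorem 1.1]{Dad} had shown that an MF group with $H^{2k}(\Gamma;\Q)\neq0$ for some $k\ge1$ is not matricially stable, provided that it admits a $\gamma$-element. This proviso implies injectivity of the Baum--Connes assembly map, which by the preprint \cite{OAI} does not hold for all groups.

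We show that none of these conditions on the extension, the twisted algebras, or the $\gamma$-element is needed.

\begin{thm}\label{main}
Let $\Gamma$ be a countable MF group with $H^{2k}(\Gamma;\Q)\ne0$ for some $k\ge1$. Then $\Gamma$ is not matricially stable.

More generally, let $\Gamma$ be any countable group with $H^{2k}(\Gamma_{\MF};\Q)\ne0$ for some $k\geq1$. Then $\Gamma$ has an asymptotic representation that is not stably perturbable.
\end{thm}

In particular, a finitely generated residually finite group with non-torsion 2-cohomology is never matricially stable (Corollary~\ref{nontorsion}). Every group covered by Glebe's theorem satisfies the second hypothesis of Theorem~\ref{main} (Proposition~\ref{finitetype}). Because non-MF groups exist \cite{Eck}, the first assertion is false for each $k$ if the word ``MF'' is deleted (Proposition~\ref{sharp}).

Exact groups have $\gamma$-elements, so for them we can quote Dadarlat. Our contribution is that every other MF group is unstable in a strong way, whatever its cohomology.

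\begin{thm}\label{nonexact}
Let $\Gamma$ be a countable MF group that is not exact, and let $0<\eps<1$. There are a finite set $S\subseteq\Gamma$ and an asymptotic representation $\rho_n$, given by formula \eqref{formula} below, such that
$$\liminf_{n\to\infty}\ \max_{s\in S}\|\rho_n(s)-W_n^*\tau_n(s)W_n\|\ge1-\eps$$
for all unitary representations $\tau_n$ of $\Gamma$, of any dimension, and all isometries $W_n$ from the space of $\rho_n$ into the space of $\tau_n$.
\end{thm}

No bound above $1$ is possible, since a multiple of the regular representation has compressions that vanish off the identity element.

The closest result to Theorem~\ref{nonexact} is the recent theorem of Fu, Li and Zhang \cite{FLZ} that $\Gamma$ is exact whenever $C^*(\Gamma)$ has the local lifting property. Theorem~\ref{nonexact} is a finite dimensional counterpart, which places the failure of lifting in $\prod M_{k_n}/\bigoplus M_{k_n}$. This is the form we need, as we know no way to deduce the local lifting property from matricial stability. Our proof does not use \cite{FLZ}. Earlier asymptotic representations without completely positive lifts came from relative property (T), in work of Ioana, Spaas and Wiersma \cite{ISW}. See \cite{FFW} for more on lifting and stability.

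Two features of Glebe's theorem are not extended here. It gives an explicit formula, whereas our proof gives one only in the non-exact case. It also excludes perturbation to non-unitary representations, which we do not claim.

Section~2 collects the results that we quote. Section~3 proves both theorems. Section~4 explains the geometry behind the construction and names the sources of its ingredients. Section~5 compares our hypothesis with finite type, gives examples, and shows that the MF assumption is needed.

\section{Background Information}

\subsection{MF Groups}
Let $N(\Gamma)$ be the set of $g\in\Gamma$ such that $\|\rho_n(g)-1\|\to0$ for every asymptotic representation. It is a normal subgroup, and we put $\Gamma_{\MF}=\Gamma/N(\Gamma)$. Composing an asymptotic representation of $\Gamma$ with a set theoretic section $\Gamma_{\MF}\to\Gamma$ gives one of $\Gamma_{\MF}$, so $\Gamma_{\MF}$ is MF. Homomorphisms from $\Gamma$ to MF groups factor through $\Gamma_{\MF}$, and so do finite dimensional unitary representations.

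The next lemma says that an MF group has approximate representations containing a large piece of the regular representation. The tensor power argument is standard; compare \cite[Section 3]{Dad}.

\begin{lemma}\label{regular}
Let $\Gamma$ be MF, let $F,\Omega\subseteq\Gamma$ be finite, and let $\delta>0$. There are a finite dimensional Hilbert space $H$, a map $\lambda:\Gamma\to U(H)$, and orthonormal vectors $(w_x)_{x\in\Omega}$ in $H$ such that
\begin{align*}
\|\lambda(g)\lambda(h)-\lambda(gh)\|&\le\delta&&(g,h\in F),\\
\|\lambda(g)w_x-w_{gx}\|&\le\delta&&(g\in F,\ x\in\Omega,\ gx\in\Omega).
\end{align*}
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of functions on $\Gamma$ of the form $f(g)=\lim_j\langle\lambda_j(g)v_j,v_j\rangle$, where $\lambda_j$ is an asymptotic representation and the $v_j$ are unit vectors. It contains the constant $1$. Direct sums show that it is convex, tensor products that it is closed under multiplication, and a diagonal argument that it is closed under pointwise limits of sequences.

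Let $g\ne e$. Using the MF property and passing to a subsequence, we find $f\in\mathcal F$ with $f(g)\ne1$. Then $f_g=(1+f)/2$ belongs to $\mathcal F$ and $|f_g(g)|<1$. Products of high powers of the $f_g$ converge pointwise to the indicator function of $\{e\}$, which therefore lies in $\mathcal F$.

For the corresponding $\lambda_j$ and $v_j$, the Gram matrix of $(\lambda_j(x)v_j)_{x\in\Omega}$ tends to the identity. The Gram--Schmidt process thus moves these vectors by amounts tending to $0$. For large $j$, take $\lambda=\lambda_j$ and let $w_x$ be the resulting orthonormal vectors.
\end{proof}

If $\Gamma$ is residually finite, we may simply take the left regular representation of a finite quotient in which $\Omega$ injects, with $w_x$ the basis vector at the image of $x$.

\subsection{Exact Groups}
A countable group is exact if and only if all its finitely generated subgroups are, and a finitely generated group is exact if and only if its Cayley graph has property A. Exact groups embed coarsely in Hilbert space. For these facts see \cite[Chapter 5]{BO}. By \cite{Tu}, a countable group that embeds coarsely in Hilbert space admits a $\gamma$-element.

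We use the failure of property A only through Elek's theorem that uniform local amenability implies property A. Its contrapositive reads as follows.

\begin{thm}[{\cite[Theorem 1]{Ele}}]\label{elek}
Suppose that an infinite graph of bounded degree does not have property A. Then there is $\eta\in(0,1)$ such that for every $K\in\N$ the graph has a finite nonempty subgraph $X$ with the following property. In every set $M$ of at most $K$ vertices of $X$, at least $\eta|M|$ vertices are adjacent in $X$ to a vertex outside $M$.
\end{thm}

\subsection{Dadarlat's Theorem}
Consider sequences of unital completely positive definite maps $\varphi_n:G\to M_{k_n}$ such that $\|\varphi_n(g)\varphi_n(h)-\varphi_n(gh)\|\to0$ for all $g,h$. The group $G$ is \emph{weakly quasidiagonal} if some such sequence has $\limsup_n\|\varphi_n(g)-1\|>0$ for all $g\neq e$. It is \emph{weakly matricially stable} if for every such sequence there are finite dimensional unitary representations $\tau_n,\tau_n'$ with $\|\varphi_n(g)\oplus\tau_n'(g)-\tau_n(g)\|\to0$ for all $g$.

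\begin{thm}[{\cite[Theorem 1.2]{Dad}}]\label{dad}
Let $G$ be a countable weakly quasidiagonal group with a $\gamma$-element. If $G$ is weakly matricially stable, then $H^{2k}(G;\Q)=0$ for all $k\ge1$.
\end{thm}

\begin{cor}\label{exactcase}
Let $G$ be an exact MF group whose asymptotic representations are all stably perturbable. Then $H^{2k}(G;\Q)=0$ for all $k\ge1$.
\end{cor}

\begin{proof}
Given $g\ne e$, choose $\rho_n$ with $\|\rho_n(g)-1\|\not\to0$. Representations approximating $\rho_n\oplus\tau_n'$ cannot all be trivial on $g$. So finite dimensional unitary representations separate the points of $G$, and taking increasing direct sums of them shows that $G$ is weakly quasidiagonal.

If $\varphi_n$ is a sequence as above, then $\varphi_n(g)^*=\varphi_n(g^{-1})$, so $\|\varphi_n(g)^*\varphi_n(g)-1\|\to0$. By polar decomposition, $\varphi_n$ is asymptotically equal to an asymptotic representation. Hence $G$ is weakly matricially stable. It has a $\gamma$-element because it is exact, so Theorem~\ref{dad} applies.
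\end{proof}

\subsection{A Metric}
Enumerate an infinite group as $\Gamma=\{g_1,g_2,\dots\}$. Let $|g|$ be the least value of $i_1+\dots+i_r$ over all expressions $g=g_{i_1}^{\pm1}\cdots g_{i_r}^{\pm1}$, with $|e|=0$. Put
$$d(x,y)=|xy^{-1}|,\qquad B(j)=\{g\in\Gamma:|g|\le j\}.$$
Then $d$ is an integer valued metric and $d(gx,x)=|g|$. For $i\geq 1$ there are $\sum_r\binom{i-1}{r-1}2^r=2\cdot3^{i-1}$ expressions of total weight $i$. Hence
\begin{equation}\label{growth}
\text{every $d$-ball of integer radius $j$ has at most $3^j$ points.}
\end{equation}

\section{Main Results}

In Subsection~3.1 we find, inside any non-exact group, finite graphs with many edges that are undistorted up to a prescribed scale (Proposition~\ref{graphs}). In Subsection~3.2 we put signs on their edges that no family of unit vectors can follow (Lemma~\ref{signs}). In Subsection~3.3 we project each group element to the nearby branches of the graph (Lemma~\ref{centers}). In Subsection~3.4 these projections are used to build an approximate cocycle that does follow the signs (Proposition~\ref{cocycle}). Subsection~3.5 gives the formula for $\rho_n$ and proves the theorems.

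\subsection{Locally Undistorted Graphs}
Graphs have no loops or multiple edges. A \emph{trail} is a walk that repeats no edge.

\begin{prop}\label{graphs}
Let $\Gamma$ be a countable non-exact group and let $\kappa\ge1$. There is $b\in\N$ such that for every $R\in\N$ there is a finite graph $Y=(V,E)$, with $\emptyset\ne V\subseteq\Gamma$, satisfying the following:
\begin{enumerate}
\item $|E|\ge\kappa|V|$;
\item $d(y,y')\le b$ whenever $y$ and $y'$ are adjacent;
\item $d(y_0,y_j)\ge j$ for every trail $y_0,\dots,y_j$ in $Y$ with $j\le R$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a finite symmetric set $S_0\not\ni e$ that generates a non-exact subgroup, and let $D=|S_0|$. Apply Theorem~\ref{elek} to the Cayley graph of this subgroup, with edges $\{x,sx\}$, to obtain $\eta$. Put
$$a=4(\kappa+1),\qquad q_0=1-\frac{\eta^2}{4D^2}.$$
Choose $t\in\N$ with $q:=q_0^{\,t}\le1/(6a)$, and let $b=t\max_{s\in S_0}|s|$. None of these constants depends on $R$. Given $R$, let $X$ be the subgraph supplied by Theorem~\ref{elek} for $K=(D+1)^{tR}$, and let $V$ be its vertex set.

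\smallskip
\emph{Step 1: a random walk on $X$.} Let $\Delta$ be the graph Laplacian of $X$, so that $0\le\Delta\le2D$, and put $T=1-\Delta/(2D)$. The matrix $T$ is symmetric and positive semidefinite, its entries are nonnegative, and its rows sum to $1$.

Let $u$ be a real function on $V$ supported on at most $K$ points. For each $r\geq0$, at least $\eta|\{u^2>r\}|$ edges of $X$ leave the set $\{u^2>r\}$. Integrating over $r$ and applying the Cauchy--Schwarz inequality gives
$$\eta\|u\|^2\le\sum_{\{x,y\}\text{ edge of }X}|u(x)^2-u(y)^2|\le\langle\Delta u,u\rangle^{1/2}(2D)^{1/2}\|u\|.$$
Thus $\langle Tu,u\rangle\le q_0\|u\|^2$. So the compression of $T$ to any set of at most $K$ points has norm at most $q_0$.

A walk in $X$ of length at most $tR$ from a vertex $x$ stays in the ball of radius $tR$ about $x$ in $X$, and that ball has at most $K$ points. Therefore $Q=T^t$ satisfies
\begin{equation}\label{heat}
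Q^j(x,y)\le q^j\qquad(x,y\in V,\ 1\le j\le R).
\end{equation}
Also, $Q(x,y)=0$ if $d(x,y)>b$.

\smallskip
\emph{Step 2: a random graph on $V$.} Join each pair of distinct points $x,y\in V$ independently with probability $aQ(x,y)$, which is at most $1/6$. By \eqref{heat} the expected number of edges is
$$\frac a2\sum_{x\in V}(1-Q(x,x))\ge\frac a4|V|=(\kappa+1)|V|.$$
Call a trail $y_0,\dots,y_j$ \emph{bad} if $1\le j\le R$ and $d(y_0,y_j)<j$. The edges of a trail are distinct, so the expected number of trails of length $j\le R$ from $x$ to $y$ is at most $a^jQ^j(x,y)\le(aq)^j$. By \eqref{growth}, the expected number of bad trails is at most
$$|V|\sum_{j=1}^R(3aq)^j\le|V|.$$
For some outcome, then, the number of edges exceeds the number of bad trails by at least $\kappa|V|$. Delete one edge from each bad trail. The remaining graph has the three required properties.
\end{proof}

Write $d_Y$ for the path distance in $Y$, which is infinite between different components. Applying (3) to cycles and to shortest paths gives
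\begin{equation}\label{local}
\operatorname{girth}(Y)>R,\qquad d_Y(y,y')\le R\ \Longrightarrow\ d_Y(y,y')\le d(y,y').
\end{equation}

\subsection{A Sign Obstruction}
The following lemma takes the place of the winding number.

\begin{lemma}\label{signs}
Let $0<\eps<1$, and let $(V,E)$ be a finite graph with $|E|\ge8\eps^{-2}|V|>0$. There are signs $\chi(y,y')=\chi(y',y)\in\{\pm1\}$, one for each edge, with the following property. For any unit vectors $(\xi_y)_{y\in V}$ in a Hilbert space, some edge $\{y,y'\}$ satisfies
$$\chi(y,y')\Real\langle\xi_y,\xi_{y'}\rangle\le\eps.$$
\end{lemma}

\begin{proof}
Choose the signs independently and uniformly. For a fixed $f:V\to\{\pm1\}$, Hoeffding's inequality shows that
\begin{equation}\label{frustrated}
\sum_{\{y,y'\}\in E}\chi(y,y')f(y)f(y')\le\frac\eps2|E|
\end{equation}
fails with probability at most $\exp(-\eps^2|E|/8)\le\exp(-|V|)<2^{-|V|}$. So we can fix $\chi$ such that \eqref{frustrated} holds for every $f$.

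Suppose that the unit vectors $\xi_y$ violate the conclusion. Give their real span the inner product $\Real\langle\cdot,\cdot\rangle$, take a standard Gaussian vector $\zeta$ in it, and let $f(y)$ be the sign of $\Real\langle\xi_y,\zeta\rangle$. A random hyperplane separates two vectors at angle $\alpha$ with probability $\alpha/\pi$. Hence, for every edge, the expectation of $\chi(y,y')f(y)f(y')$ is
$$\frac2\pi\arcsin\big(\chi(y,y')\Real\langle\xi_y,\xi_{y'}\rangle\big)>\frac{2\eps}{\pi}>\frac\eps2.$$
Summing over the edges contradicts \eqref{frustrated}.
\end{proof}

\subsection{Centers}\label{setup}
Fix a non-exact group $\Gamma$ and $0<\eps<1$. Let $b$ be given by Proposition~\ref{graphs} with $\kappa=8\eps^{-2}$. For an integer $n\ge b$ put
$$m=10n,\qquad L=100n^3,\qquad R=40L.$$
These numbers satisfy
\begin{equation}\label{scales}
bm+n\le L/4.
\end{equation}
Let $Y=(V,E)$ be the graph of Proposition~\ref{graphs} for this $R$, with signs $\chi$ from Lemma~\ref{signs}. We suppress the dependence of these objects on $n$.

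Choose an injection $\iota:V\to[0,\frac12]$, which serves only to break ties. For $x\in\Gamma$ and $p\in V$ define
$$\Phi_x(p)=\iota(p)+\max\{d_Y(p,y)-2d(x,y):\ y\in V,\ d_Y(p,y)\le17L\}.$$
The maximum is an integer, so $\Phi_x$ is injective on $V$. Moreover,
\begin{equation}\label{lip}
|\Phi_x(p)-\Phi_{x'}(p)|\le2d(x,x').
\end{equation}

\begin{lemma}\label{slope}
If $d(x,p)\le4L$, then $\Phi_x(p')\ge\Phi_x(p)+\frac12$ for all neighbors $p'$ of $p$ in $Y$, with at most one exception.
\end{lemma}

\begin{proof}
Let $y$ attain the maximum defining $\Phi_x(p)$, and put $j=d_Y(p,y)$. By \eqref{local} we have $d(x,y)\ge j-d(x,p)$. Comparing the term of $y$ with the term of $p$ itself gives
$$-2d(x,p)\le j-2d(x,y)\le-j+2d(x,p).$$
So $j\le4d(x,p)\le16L$. The girth exceeds $2j+2$, and therefore at most one neighbor $p'$ of $p$ has $d_Y(p',y)\le j$. Every other neighbor has $d_Y(p',y)=j+1\le17L$. For these, the term of $y$ shows that the maximum increases by at least $1$, while $\iota$ decreases by at most $\frac12$.
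\end{proof}

\begin{defn}
A vertex $z\in V$ is a \emph{center} of $x\in\Gamma$ if $d(x,z)\le3L$ and $\Phi_x(z)<\Phi_x(p)$ for every neighbor $p$ of $z$.
\end{defn}

A group element may have no centers, or many.

\begin{lemma}\label{centers}
The following hold.
\begin{enumerate}
\item Each $y\in V$ is a center of itself.
\item Distinct centers $z,w$ of the same element satisfy $d_Y(z,w)>3m$.
\item Let $z$ be a center of $x$ with $d(x,z)\le2L$, and let $d(x,x')\le n$. Then $x'$ has exactly one center $z'$ with $d_Y(z,z')\le m$. It satisfies $d(x',z')\le d(x,z)+L/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{local}, $\Phi_y(y)=\iota(y)\le\frac12$. If $p$ is a neighbor of $y$, the term of $y$ gives $\Phi_y(p)\ge1$.

(2) Let $z$ be a center of $x$, and let $z=p_0,\dots,p_j$ be a shortest path in $Y$ with $1\le j\le3m$. By \eqref{scales}, $d(x,p_i)\le3L+3bm\le4L$ for all $i$. We have $\Phi_x(p_1)>\Phi_x(p_0)$. If $1\le i<j$ and $\Phi_x(p_i)>\Phi_x(p_{i-1})$, then $p_{i-1}$ is the exceptional neighbor of $p_i$ in Lemma~\ref{slope}, so $\Phi_x(p_{i+1})\ge\Phi_x(p_i)+\frac12$. By induction,
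\begin{equation}\label{cone}
\Phi_x(p_j)>\Phi_x(p_{j-1})\qquad\text{and}\qquad\Phi_x(p_j)>\Phi_x(z)+\frac{j-1}2.
\end{equation}
The first inequality shows that $p_j$ is not a center of $x$.

(3) If $d_Y(z,p)=m$, then \eqref{lip} and \eqref{cone} give
$$\Phi_{x'}(p)-\Phi_{x'}(z)>\frac{m-1}2-4n>0.$$
Let $z'$ minimize $\Phi_{x'}$ on the ball $B_Y(z,m)=\{p:d_Y(z,p)\le m\}$. Then $d_Y(z,z')<m$, so all neighbors of $z'$ lie in this ball. As $\Phi_{x'}$ is injective, $z'$ is a strict local minimum. By \eqref{scales},
$$d(x',z')\le n+d(x,z)+bm\le d(x,z)+L/4\le3L.$$
Thus $z'$ is a center of $x'$. It is unique by (2).
\end{proof}

\subsection{An Approximate Cocycle}
Let $(\e_p)_{p\in V}$ be the standard basis of $\ell^2(V)$. For $x\in\Gamma$ and adjacent vertices $p,p'$, put
$$\theta=\theta_x(p,p')=\frac\pi2\max\Big\{0,\ 1-\frac{\min\{d(x,p),d(x,p')\}}L\Big\}.$$
Let $U_x(p',p)$ be the rotation of $\ell^2(V)$ given by
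\begin{align*}
\e_p&\mapsto\cos\theta\,\e_p+\chi(p,p')\sin\theta\,\e_{p'},\\
\e_{p'}&\mapsto\cos\theta\,\e_{p'}-\chi(p,p')\sin\theta\,\e_p,
\end{align*}
and fixing the other basis vectors. Note that $U_x(p,p')=U_x(p',p)^{-1}$.

The girth exceeds $4m$. So if $d_Y(z,z')\le2m$, there is a unique shortest path $z=p_0,\dots,p_j=z'$, and we define
$$U_x(z',z)=U_x(p_j,p_{j-1})\cdots U_x(p_1,p_0),$$
with $U_x(z,z)=1$. Each angle is a $\frac{\pi}{2L}$-Lipschitz function of $x$, so
\begin{equation}\label{Ulip}
\|U_x(z',z)-U_{x'}(z',z)\|\le\frac{\pi}{2L}\,d_Y(z,z')\,d(x,x').
\end{equation}
Each ball $B_Y(z,m)$ spans a tree, and this tree contains the shortest path between any two of its points. Rotations along an edge crossed forward and then backward cancel. Hence
\begin{equation}\label{tree}
U_x(z_2,z_1)U_x(z_1,z)=U_x(z_2,z)\qquad(z_1,z_2\in B_Y(z,m)).
\end{equation}
All three unitaries in \eqref{tree} fix the basis vectors outside $B_Y(z,m)$.

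\begin{defn}\label{cdef}
For $x,x'\in\Gamma$ with $d(x,x')\le n$, let
$$c(x',x)=\prod_zU_x(z',z).$$
Here $z$ ranges over the centers of $x$ with $d(x,z)\le2L$, and $z'$ is the center of $x'$ assigned to $z$ by Lemma~\ref{centers}(3).
\end{defn}

By Lemma~\ref{centers}(2), the balls $B_Y(z,m)$ about the centers of $x$ are disjoint, so the order of the factors does not matter. If $d(x,z)>5L/4$, then by \eqref{scales} every vertex of $B_Y(z,m)$ has $d$-distance greater than $L$ from $x$. In that case the factor indexed by $z$ is the identity.

\begin{prop}\label{cocycle}
The unitaries $c(x',x)$ have the following properties.
\begin{enumerate}
\item If $d(x,V)>2L$, then $c(x',x)=1$.
\item If $y,y'\in V$ are adjacent, then $c(y',y)\e_y=\chi(y,y')\e_{y'}$.
\item If $x_0,x_1,x_2\in\Gamma$ have pairwise distances at most $n$, then
$$\|c(x_2,x_1)c(x_1,x_0)-c(x_2,x_0)\|\le1/n.$$
\end{enumerate}
\end{prop}

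\begin{proof}
(1) The product is empty.

(2) We have $d(y,y')\le b\le n$, so $c(y',y)$ is defined. By Lemma~\ref{centers}, $y$ is a center of $y$, and the center of $y'$ assigned to it is $y'$. The corresponding factor is the single rotation $U_y(y',y)$, whose angle is $\pi/2$. The other factors fix $\e_y$ and $\e_{y'}$.

(3) Let $Z$ be the set of centers $z$ of $x_0$ with $d(x_0,z)\le3L/2$. For $z\in Z$ and $i=1,2$, let $z_i$ be the center of $x_i$ in $B_Y(z,m)$. Discarding identity factors gives
$$c(x_i,x_0)=\prod_{z\in Z}U_{x_0}(z_i,z)\qquad(i=1,2).$$
We claim that $d_Y(z_1,z_2)\le m$ for each $z\in Z$, and that
\begin{equation}\label{middle}
c(x_2,x_1)=\prod_{z\in Z}U_{x_1}(z_2,z_1).
\end{equation}

For $z\in Z$ we have $d(x_1,z_1)\le7L/4$, so $z_1$ indexes a factor of $c(x_2,x_1)$. The center of $x_2$ assigned to $z_1$ lies within $d_Y$-distance $m$ of $z_1$, hence within $3m$ of $z_2$. By Lemma~\ref{centers}(2) it equals $z_2$. The map $z\mapsto z_1$ is injective, because the balls $B_Y(z,m)$ are disjoint.

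Conversely, suppose that a center $w$ of $x_1$ indexes a nontrivial factor of $c(x_2,x_1)$. Then $d(x_1,w)\le5L/4$. By Lemma~\ref{centers}(3), $x_0$ has a center $z$ with $d_Y(w,z)\le m$ and $d(x_0,z)\le3L/2$. So $z\in Z$ and $w=z_1$. This proves the claim.

The three unitaries in (3) therefore preserve each of the mutually orthogonal subspaces $\ell^2(B_Y(z,m))$, $z\in Z$, and are the identity on the complement of their sum. By \eqref{middle} and \eqref{tree}, the norm in (3) is the maximum over $z\in Z$ of
$$\|U_{x_1}(z_2,z_1)U_{x_0}(z_1,z)-U_{x_0}(z_2,z)\|=\|U_{x_1}(z_2,z_1)-U_{x_0}(z_2,z_1)\|,$$
or zero if $Z$ is empty. By \eqref{Ulip} this is at most $\pi mn/(2L)=\pi/(20n)$.
\end{proof}

\subsection{Constructing the Asymptotic Representation}
Keep the notation of Subsection~\ref{setup}, and assume now that $\Gamma$ is also MF. Put
$$\Omega=\{x\in\Gamma:d(x,V)\le3L\},\qquad\delta=\frac1{5n|\Omega|}.$$
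Apply Lemma~\ref{regular} with $F=B(n)$ to obtain $\lambda:\Gamma\to U(H)$ and $(w_x)_{x\in\Omega}$. Let $P_x$ be the orthogonal projection onto the line through $w_x$.

\begin{prop}\label{rhon}
For $n\ge b$ define $\rho_n:\Gamma\to U(H\otimes\ell^2(V))$ by
\begin{equation}\label{formula}
\rho_n(g)=(\lambda(g)\otimes1)\Big(1+\sum_{x\in\Omega}P_x\otimes\big(c(gx,x)-1\big)\Big)
\end{equation}
for $g\in B(n)$, and by $\rho_n(g)=1$ otherwise. If $g,h,gh\in B(n)$, then
$$\|\rho_n(g)\rho_n(h)-\rho_n(gh)\|\le2/n.$$
In particular, $(\rho_n)_{n\ge b}$ is an asymptotic representation.
\end{prop}

\begin{proof}
Write $C_g$ for the second factor in \eqref{formula}. It is unitary because the $P_x$ are mutually orthogonal. Define a second unitary by
$$C'=1+\sum_{x\in\Omega}P_x\otimes\big(c(ghx,hx)-1\big).$$
Let $A=\{x\in\Gamma:d(hx,V)\le2L\}$. Both $A$ and $hA$ lie in $\Omega$, since $|h|\le n\le L$. By Proposition~\ref{cocycle}(1), the sum in $C'$ may be restricted to $A$, and
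$$C_g=1+\sum_{x\in A}P_{hx}\otimes\big(c(ghx,hx)-1\big).$$
For $x\in A$, Lemma~\ref{regular} gives $\|P_{hx}\lambda(h)-\lambda(h)P_x\|\le2\delta$. Therefore
$$\|C_g(\lambda(h)\otimes1)-(\lambda(h)\otimes1)C'\|\le4\delta|\Omega|.$$
The points $x,hx,ghx$ have pairwise distances at most $n$, so Proposition~\ref{cocycle}(3) gives
$$\|C'C_h-C_{gh}\|=\max_{x\in\Omega}\|c(ghx,hx)c(hx,x)-c(ghx,x)\|\le1/n.$$
Finally, $\|\lambda(g)\lambda(h)-\lambda(gh)\|\le\delta$. The three errors add up to at most $5\delta|\Omega|+1/n=2/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonexact}]
Take $S=B(b)$, which does not depend on $n$, and take $\rho_n$ from Proposition~\ref{rhon}. Fix $n\ge b$, a unitary representation $\tau$ of $\Gamma$, and an isometry $W$ from $H\otimes\ell^2(V)$ into the space of $\tau$. For $y\in V$ define unit vectors
$$v_y=w_y\otimes\e_y,\qquad\xi_y=\tau(y)^{-1}Wv_y.$$
By Lemma~\ref{signs}, some edge $\{y,y'\}$ has $\chi(y,y')\Real\langle\xi_y,\xi_{y'}\rangle\le\eps$. Put $s=y'y^{-1}$, which belongs to $S$. Since $\tau$ is a unitary representation, this inequality says that
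$$\chi(y,y')\Real\langle W^*\tau(s)Wv_y,v_{y'}\rangle\le\eps.$$
On the other hand, \eqref{formula} and Proposition~\ref{cocycle}(2) give
$$\rho_n(s)v_y=\chi(y,y')\,\lambda(s)w_y\otimes\e_{y'}.$$
As $\|\lambda(s)w_y-w_{y'}\|\le\delta\le1/n$, it follows that
$$\chi(y,y')\Real\langle\rho_n(s)v_y,v_{y'}\rangle\ge1-1/n.$$
Subtracting, we obtain $\|\rho_n(s)-W^*\tau(s)W\|\ge1-\eps-1/n$.
\end{proof}

\begin{thm}\label{structure}
If every asymptotic representation of a countable group $\Gamma$ is stably perturbable, then $\Gamma_{\MF}$ is exact and $H^{2k}(\Gamma_{\MF};\Q)=0$ for all $k\ge1$.
\end{thm}

\begin{proof}
Let $G=\Gamma_{\MF}$, and let $\rho_n$ be an asymptotic representation of $G$. Pulling it back to $\Gamma$, we find finite dimensional unitary representations $\tau_n,\tau_n'$ of $\Gamma$ with $\|\rho_n(g)\oplus\tau_n'(g)-\tau_n(g)\|\to0$ for all $g$. These factor through $G$. Thus every asymptotic representation of $G$ is stably perturbable.

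If $W_n$ is the inclusion of the first summand, then $\|\rho_n(g)-W_n^*\tau_n(g)W_n\|\to0$ for all $g\in G$. Since $\rho_n$ was arbitrary and $G$ is MF, Theorem~\ref{nonexact} shows that $G$ is exact. The cohomology vanishes by Corollary~\ref{exactcase}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The second assertion follows from Theorem~\ref{structure}. The first is the case $\Gamma=\Gamma_{\MF}$, because a perturbable asymptotic representation is stably perturbable.
\end{proof}

\begin{cor}\label{nontorsion}
If $\Gamma$ is a finitely generated MF group and $H^2(\Gamma;\Z)$ has an element of infinite order, then $\Gamma$ is not matricially stable.
\end{cor}

\begin{proof}
The kernel of $H^2(\Gamma;\Z)\to\Hom(H_2(\Gamma;\Z),\Z)$ is the finite group $\Ext(H_1(\Gamma;\Z),\Z)$. So there is a nonzero homomorphism $H_2(\Gamma;\Z)\to\Z$, and hence $H^2(\Gamma;\Q)\ne0$.
\end{proof}

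\section{Motivating the Formula}

Nothing in this section is used in the proofs.

Regard the signs $\chi$ as a line bundle on $Y$. Since $Y$ has no short cycles, no local computation distinguishes this bundle from the trivial one. A genuine representation, however, has trivial holonomy around every cycle of $Y\subseteq\Gamma$, no matter how long. This is why it produces the vectors $\xi_y$ and is subject to Lemma~\ref{signs}. The task is to extend $\chi$ from $Y$ to an almost flat bundle over all of $\Gamma$.

If a wide neighborhood of $Y$ retracted onto $Y$, we could pull $\chi$ back and let its phases decay slowly. But Proposition~\ref{graphs} controls $Y$ only along its own paths, so many unrelated branches may pass near one element $x$. In a line bundle their errors would add up. We therefore use the fiber $\ell^2(V)$ and let each branch act only on the basis vectors near the center of $x$ on that branch. The errors then lie in orthogonal blocks, and the operator norm sees only the largest. Along $Y$, the moving line through $\e_y$ carries the original signs.

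Several ingredients are borrowed. Products of plane rotations along the geodesics of a tree come from the deformation of Pytlik and Szwarc \cite{PS}, in Valette's cocycle form \cite{Val}. Centers are a local version of the usual Lipschitz retraction onto a tree. Shrinking the spectral radius by taking a power, and then passing to a random subgraph, follows Pak and Smirnova-Nagnibeda \cite{PSN} and Gaboriau and Lyons \cite{GL}. Removing bad trails is Erd\H{o}s's deletion method. The hyperplane rounding in Lemma~\ref{signs} is that of Goemans and Williamson \cite{GW}. Finally, Willett \cite{Wil} showed that graphs of large girth obstruct property A, and Proposition~\ref{graphs} goes in the opposite direction.

\section{Examples}

\subsection{Finite Type Classes}
We check that the hypothesis of \cite[Theorem 1.1]{Gle} implies ours, even if $\Gamma$ is not MF.

\begin{prop}\label{finitetype}
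If $x\in H^2(\Gamma;\Z)$ is of finite type and pairs nontrivially with $H_2(\Gamma;\Z)$, then $H^2(\Gamma_{\MF};\Q)\ne0$.
\end{prop}

\begin{proof}
Let $\tilde G$ be the largest residually finite quotient of the central extension $\tilde\Gamma$, let $C$ be the center of $\tilde G$, and put $G=\tilde G/C$. A noncentral element of $\tilde G$ remains noncentral in some finite quotient $F$, and so survives in $F/Z(F)$. Hence $G$ is residually finite.

The map $\tilde\Gamma\to\tilde G$ induces homomorphisms $j:\Z\to C$ and $\varphi:\Gamma\to G$. If $y\in H^2(G;C)$ is the class of $\tilde G$, then $\varphi^*y=j_*x$. Finite type says that $j$ is injective, so there is $\alpha:C\to\Q$ with $\alpha(j(1))=1$. Then $\varphi^*\alpha_*y$ is the image of $x$ in $H^2(\Gamma;\Q)$, which is nonzero. As $\varphi$ factors through $\Gamma_{\MF}$, the result follows.
\end{proof}

\subsection{Manifold Groups and Non-Exact Groups}
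Let $M$ be a closed connected oriented manifold of positive even dimension whose fundamental class is nonzero in $H_*(\pi_1M;\Q)$. For example, $M$ may be aspherical. If $\pi_1M$ is residually finite, or merely MF, then Theorem~\ref{main} shows that it is not matricially stable. No curvature or coarse geometric assumption is required.

Osajda \cite{Osa} constructed finitely generated residually finite groups that are not exact. Theorem~\ref{nonexact} applies to them and to all MF groups containing them. For a residually finite group we may take $\lambda$ to be the regular representation of a finite quotient in which $\Omega$ injects. Write $\bar x$ for the image of $x$ in that quotient, viewed as a basis vector. For $g\in B(n)$ and $x\in\Omega$, formula \eqref{formula} becomes
$$\rho_n(g)(\bar x\otimes v)=\bar g\bar x\otimes c(gx,x)v.$$
Over the remaining points of the quotient, $\rho_n(g)$ acts by translation alone.

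\subsection{The MF Assumption is Needed}
The following is a routine consequence of the existence of a countable non-MF group, for which we refer to \cite{Eck}. That result is used nowhere else in this paper.

\begin{prop}\label{sharp}
For each $k\ge1$ there is a finitely generated matricially stable group $\Gamma$ with $H^{2k}(\Gamma;\Q)\ne0$.
\end{prop}

\begin{proof}
Let $G$ be a countable non-MF group. Embed $G\times\Z$ in a finitely generated simple group $\Lambda$ \cite[Chapter IV.3]{LS}. The normal subgroup $N(\Lambda)$ contains $N(G)\neq\{e\}$, so $N(\Lambda)=\Lambda$.

Let $A=\Lambda*_\Z\Lambda$. Since $H^1(\Lambda;\Q)=0$, the Mayer--Vietoris sequence embeds $H^1(\Z;\Q)=\Q$ in $H^2(A;\Q)$. By the K\"unneth formula, $\Gamma=A^k$ has $H^{2k}(\Gamma;\Q)\ne0$. This group is generated by finitely many copies of $\Lambda$, so $N(\Gamma)=\Gamma$. Every asymptotic representation of $\Gamma$ is therefore perturbable to a sequence of trivial representations.
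\end{proof}

\end{document}
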